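\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rea}{\mathbf{R}}
\newcommand{\nat}{\mathbf{N}}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\seq}[1]{\underline{#1}}
\newcommand{\intd}[1]{\,\mathrm{d}#1}
\newcommand{\Prob}{\mathbf{P}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\E}{\mathbf{E}}

\begin{document}

\title[Limsup sets of random open sets]{Hausdorff measure of limsup sets of
independent random open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The almost sure Hausdorff measure of the limsup set of independent random open
sets in a complete separable metric space is determined in terms of expected
Hausdorff contents, with no assumption on the shapes or the distributions of
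the sets. For rectangles with polynomially decaying sides this leads to a
dimension formula that is valid for every driving measure.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Given subsets $A_1,A_2,\ldots$ of a space $X$, let
\[
E=\limsup_n A_n=\bigcap_{N=1}^\infty\bigcup_{n=N}^\infty A_n .
\]
When the sets are random and independent, the Borel--Cantelli lemma decides
whether a given point belongs to $E$, and hence gives the measure of $E$ with
respect to any fixed finite measure. It does not give the Hausdorff dimension,
since $E$ may be a large set that contains each given point with probability
zero.

The problem is well understood for sets that are placed uniformly. Fan and Wu
\cite{FW} found the dimension for arcs on the circle, and Durand \cite{Dur}
found the Hausdorff measures. Rectangle-like sets in the torus were treated by
J\"arvenp\"a\"a et al.\ \cite{JJKLS}. For general open sets, Feng et al.\
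\cite{FJJS} showed that the dimension is the critical exponent of the series
$\sum_n\hm^t_\infty(A_n)$ of Hausdorff contents, and Eriksson-Bique \cite{EB}
extended this to regular unimodular groups. Ekstr\"om, J\"arvenp\"a\"a,
J\"arvenp\"a\"a and Suomala \cite{EJJS} computed the dimension for rectangles
whose centres are distributed according to a product of Ahlfors regular
measures. They also observed that for a general measure the dimension is not
determined by the shapes of the rectangles and the multifractal spectrum of
the measure.

For other measures the picture has been incomplete, even for balls of radii
$n^{-\alpha}$. Seuret \cite{Seu} settled the case of Gibbs measures, and
Ekstr\"om and Persson \cite{EP} conjectured a formula for all measures on
$\rea^d$. It was confirmed in \cite{JJMS} when $1/\alpha$ is at most the upper
Hausdorff dimension of the measure. J\"arvenp\"a\"a, Myllyoja and Seuret
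\cite{JMS} then proved that the conjectured value is always a lower bound, but
that it can be strictly smaller than the dimension. They also characterised
the deterministic sets that are hit by a limsup set of randomly translated
open sets. For rectangles, Daviaud \cite{Dav} found the dimension when the
driving measure is the regular measure on a self-similar carpet in the plane.

In this paper the problem is solved for all independent random open sets.
Theorem~\ref{thm:main} gives the almost sure Hausdorff measure of $E$, and of
its intersection with any analytic set, for every doubling gauge. In the
setting of \cite{EJJS} it sharpens the dimension formula to a zero--full law
(Theorem~\ref{thm:regular}). For an arbitrary driving measure it leads to a
formula in terms of a pointwise singular value function
(Theorem~\ref{thm:general}), which covers all balls and rectangles with
polynomially decaying sides and in particular gives the exact value in the
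problem of Ekstr\"om and Persson. For Bernoulli measures the formula reduces to
a finite-dimensional maximum (Theorem~\ref{thm:bernoulli}).

The results are stated in Section~\ref{overview}. Section~\ref{content}
contains two deterministic facts about Hausdorff content. The upper bound in
the main theorem is proved in Section~\ref{upper}, and the lower bound in
Sections~\ref{auxiliary} and~\ref{lower}. Rectangles are the subject of
Section~\ref{rectangles}, and Bernoulli measures that of
Section~\ref{bernoulli}.

\section{Main result}\label{overview}

A \emph{gauge} is a continuous non-decreasing function
$h\colon[0,\infty)\to[0,\infty)$ such that $0<h(2r)\le\lambda h(r)$ for some
constant $\lambda$ and all $r>0$. The corresponding Hausdorff measure and
content are denoted by $\hm^h$ and $\hm^h_\infty$, or by $\hm^t$ and
$\hm^t_\infty$ if $h(r)=r^t$.

A \emph{random open set} in $X$ is a map $A$ from a probability space to the
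open subsets of $X$ such that $\{V\subset A\}$ is an event for every open set
$V$. Random open sets are \emph{independent} if the $\sigma$-algebras generated
by these events are. Given a sequence $(A_n)$ of such sets, call an analytic
set $T\subset X$ \emph{$h$-thin}, or just \emph{thin}, if
\[
\sum_n\E\hm^h_\infty(A_n\cap T)<\infty .
\]
This is a deterministic property of $T$, involving only the distributions of
the individual sets $A_n$.

\begin{theorem}\label{thm:main}
Let $(A_n)$ be independent random open sets in a complete separable metric
space $X$, and let $E=\limsup_nA_n$. Let $h$ be a gauge and let $F\subset X$
be analytic. Then almost surely
\[
\hm^h(E\cap F)=\min\left\{\hm^h(F\setminus T);\,
T\text{ is a countable union of $h$-thin sets}\right\}.
\]
Moreover, there is a minimiser $T$ such that almost surely
\[
\hm^h(E\cap F\cap O)=\hm^h\big((F\setminus T)\cap O\big)
\quad\text{for every open }O\subset X.
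\]
\end{theorem}

In particular, almost surely
\[
\dimh E=\inf\left\{t>0;\,
\begin{array}{l}
X\text{ is the union of an $\hm^t$-null set and}\\
\text{countably many sets that are thin for }r^t
\end{array}\right\}.
\]
The gauge $h\equiv1$ is allowed, and gives a criterion for $E$ to hit $F$ of
the kind found in \cite{JMS}. Openness cannot be dropped: independent
horizontal unit segments at uniformly distributed heights in the unit square
have empty limsup set, although every set that is thin for $h(r)=r$ has zero
area.

Next, let $X=X_1\times\dots\times X_d$ be a product of compact doubling metric
spaces, with the maximum metric, and let $\mu$ be a probability measure on $X$.
For $r=(r_1,\ldots,r_d)$ let $R(x,r)=\prod_iB(x_i,r_i)$ be the open rectangle,
and write $\|r\|=\max_ir_i$ and $r\wedge\rho=(\min\{r_i,\rho\})_{i=1}^d$. Given
a sequence $\seq r=(r_n)$ of $d$-tuples of positive numbers and independent
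points $\omega_n$ with distribution $\mu$, let
\[
E_{\seq r}=\limsup_nR(\omega_n,r_n),\qquad
f_\mu(\seq r)=\text{almost sure value of }\dimh E_{\seq r}.
\]
A measure $\mu_i$ on $X_i$ is \emph{$s_i$-regular} if $\mu_i(B(x,\rho))$ is
comparable to $\rho^{s_i}$ for $x\in X_i$ and $0<\rho\le1$. Define
\[
\Phi_r^s(h)=\inf_{\rho>0}\,h(\rho)\prod_{i=1}^d\max\{1,r_i/\rho\}^{s_i}.
\]
If $h(\rho)=\rho^t$ with $t\le s_1+\dots+s_d$, the infimum is attained at one
of the side radii and equals the singular value function of \cite{EJJS}. The
main theorem of that paper is therefore contained in the following one.

\begin{theorem}\label{thm:regular}
Let $\mu$ be a product of $s_i$-regular probability measures on the spaces
$X_i$, let $\|r_n\|\le1$ for every $n$ and let $h$ be a gauge. Then almost
surely, for every open $O\subset X$,
\[
\hm^h(E_{\seq r}\cap O)=
\begin{cases}
0&\text{if }\sum_n\Phi_{r_n}^s(h)<\infty,\\
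\hm^h(O)&\text{if }\sum_n\Phi_{r_n}^s(h)=\infty.
\end{cases}
\]
The same holds for closed rectangles.
\end{theorem}

In regular spaces, statements of this type can also be approached through the
mass transference principles in \cite{EB,He}. Those principles rest on a
regular reference measure. When $\mu$ is arbitrary none is given, and it is
replaced by a free test measure. For a probability measure $\nu$ on $X$ and
$x\in\spt\nu$, define the \emph{pointwise singular value function}
\[
\Phi_n^h(\nu,x)=\mu\big(R(x,r_n)\big)\,
\inf_{\rho>0}\frac{h(\rho)}{\nu\big(R(x,r_n\wedge\rho)\big)},
\]
written $\Phi_n^t(\nu,x)$ if $h(\rho)=\rho^t$. The infimum may be restricted to
$\rho\le\|r_n\|$. Write $\nu\ll\hm^t$ if $\nu$ vanishes on $\hm^t$-null sets,
and let
\[
D_\mu(\seq r)=\sup\Big\{t>0;\,\text{there is }\nu\ll\hm^t\text{ with }
\sum_n\Phi_n^t(\nu,x)=\infty\text{ for $\nu$-a.e.\ }x\Big\},
\]
where $\sup\emptyset=0$.

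\begin{theorem}\label{thm:general}
Let $\mu$ be any probability measure on $X$. If $r_{n,i}=n^{-\alpha_i}$ with
$\alpha_1,\ldots,\alpha_d>0$, then
\[
f_\mu(\seq r)=D_\mu(\seq r).
\]
More generally, $D_\mu(\seq r)\le f_\mu(\seq r)$ for every $\seq r$. If
$\|r_n\|\to0$ and, for every $\varepsilon>0$,
\begin{equation}\label{eccentricity}
\min_ir_{n,i}\ge\exp\left(-\|r_n\|^{-\varepsilon}\right)
\quad\text{for all large }n,
\end{equation}
then $f_\mu(\theta\seq r)\le D_\mu(\seq r)$ for every $\theta\in(0,1)$, and
$f_\mu(c\seq r)=D_\mu(c\seq r)$ for all but countably many $c>0$.
\end{theorem}

Condition \eqref{eccentricity} is automatic for balls; we do not know whether
it is needed in general. Example~\ref{example} shows that exceptional values of
$c$ do occur, so that the pointwise formula, unlike Theorem~\ref{thm:main},
cannot hold for all sequences.

\subsection*{Overview of the proof}
A thin set almost surely meets $E$ in a null set, which gives the upper bound
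in Theorem~\ref{thm:main}. For the lower bound, the sets $A_n$ are revealed one
at a time. A ball is declared full once the contents that it has received add
up to the gauge of its radius, and from then on it receives nothing more. Both
the total content received and the content of the union of the full balls are
controlled by the content of $\bigcup_nA_n$. By independence, the complement of
the full balls is then almost surely thin (Lemma~\ref{randomlemma}). It follows
that, after thin sets have been removed from $F$ as efficiently as possible,
each tail $\bigcup_{n\ge N}A_n$ captures a fixed proportion of the content of
what is left, at all locations (Lemma~\ref{corelemma}). Baire's theorem then
transfers this from the tails to their intersection, without any loss in the
constant (Lemma~\ref{bairelemma}).

Some of these ideas have relatives elsewhere. Lemma~\ref{randomlemma} is
modelled on the correlation gap inequality for submodular functions of
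Calinescu et al.\ \cite{CCPV}. Passing from content bounds for open sets to
their intersection is the theme of Falconer's large intersection classes
\cite{Fal}; see also \cite{EB,He}. Removing the parts of a set on which a
series converges is the idea behind the hitting operators of \cite{JMS}.
Measurable selection, which appears in Lemma~\ref{duallemma}, was applied to
random coverings by Anttila and Myllyoja \cite{AM}.

\subsection*{Notation and conventions}
Balls $B(x,r)$ are open, $|U|$ is the diameter of $U$, and contents are defined
by the sums $\sum_ih(|U_i|)$ over countable covers by non-empty sets. We write
$C=\hm^h_\infty$ and $G_N=\bigcup_{n\ge N}A_n$. The null sets of $C$ and
$\hm^h$ are the same. Measures other than Hausdorff measures are finite Borel
measures. If a non-negative function is not known to be measurable, $\E$
denotes its upper expectation.

In Sections~\ref{content}--\ref{lower} it is assumed that $|X|\le1$, so that
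$C\le h(1)$. This is no restriction: truncating the metric at $1$ changes
neither $\hm^h$ nor the content of sets of diameter less than $1$, and hence
does not change the class of countable unions of thin sets.

\section{Hausdorff content}\label{content}

Let $S_1,S_2,\ldots$ be subsets of $X$. Put $W_0=\emptyset$, and define
recursively
\begin{equation}\label{selection}
\begin{aligned}
S_n'&=S_n\setminus W_{n-1},\\
W_n&=\bigcup\Big\{B(x,r);\,x\in X,\ 0<r\le2,\
\sum_{k\le n}C\big(S_k'\cap B(x,r)\big)\ge h(r)\Big\}.
\end{aligned}
\end{equation}
The balls that appear in one of these unions are called \emph{full}. The sets
$W_n$ are open and increasing; let $W=\bigcup_nW_n$.

\begin{lemma}\label{selectionlemma}
There is a constant $K$, depending only on $\lambda$, such that
\[
\sum_nC(S_n')\le Ka\quad\text{and}\quad C(W)\le Ka,
\quad\text{where }a=\sup_NC(S_1\cup\dots\cup S_N).
\]
\end{lemma}

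\begin{proof}
Let $B=B(x,r)$ with $r\le2$. If the partial sums of $\sum_kC(S_k'\cap B)$ first
reach $h(r)$ at the index $n$, then $B\subset W_n$ and all later terms vanish.
Hence the sum is always at most $h(r)+h(2r)\le(1+\lambda)h(r)$. A non-empty set
$U$ is contained in a ball of any radius larger than $|U|$, so by continuity
\[
\sum_kC(S_k'\cap U)\le(1+\lambda)h(|U|).
\]
Summing over a cover of $S_1\cup\dots\cup S_N$ and letting $N\to\infty$ gives
$\sum_kC(S_k')\le(1+\lambda)a$.

Now let $\varepsilon>0$. Choose covers of the sets $S_k'$ and list all their
members as $U_1,U_2,\ldots$, with repetitions, in such a way that
$\sum_ih(|U_i|)\le(1+\lambda)a+\varepsilon$. Every full ball $B(x,r)$ satisfies
\[
\sum_{i;\,U_i\cap B(x,r)\ne\emptyset}h(|U_i|)\ge h(r).
\]
If some $U_i$ in this sum has $|U_i|\ge r$, then $B(x,r)$ lies in the
$2|U_i|$-neighbourhood of $U_i$. The union of all such balls thus has content
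at most $\sum_ih(5|U_i|)\le\lambda^3\sum_ih(|U_i|)$.

For any other full ball, all the sets in the sum lie in $B(x,2r)$. By the
$5r$-covering lemma there are countably many balls $B(x_j,r_j)$ of this second
kind such that the balls $B(x_j,2r_j)$ are disjoint and the balls
$B(x_j,10r_j)$ cover all balls of the second kind. Each $U_i$ lies in at most
one $B(x_j,2r_j)$, so
\[
\sum_jh(20r_j)\le\lambda^5\sum_jh(r_j)\le\lambda^5\sum_ih(|U_i|).
\]
The lemma follows with $K=(1+\lambda)(\lambda^3+\lambda^5)$.
\end{proof}

Since $\bigcup_nS_n\subset W\cup\bigcup_nS_n'$, the lemma implies a weak form
of the increasing sets lemma of Davies \cite{Davies}:
\begin{equation}\label{increasing}
C\Big(\bigcup_nS_n\Big)\le2K\sup_nC(S_n)
\qquad\text{if }S_1\subset S_2\subset\cdots.
\end{equation}

Let $B_1,B_2,\ldots$ be the balls with rational radii and centres in a fixed
countable dense set, and let $\mathcal U$ be the countable family of finite
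unions of these balls, including the empty set.

\begin{lemma}\label{coverlemma}
Let $S\subset X$ and $\hm^h(S)<\infty$, and let $\delta,\varepsilon>0$. Then $S$
has a cover by sets $U_i\in\mathcal U$ such that $|U_i|\le\delta$ and
$\sum_ih(|U_i|)\le\hm^h(S)+\varepsilon$.
\end{lemma}

\begin{proof}
By Borel regularity it may be assumed that $S$ is a Borel set. Let $\eta>0$.
Finite measures on $X$ are inner regular, so there is a compact $L\subset S$
with $\hm^h(S\setminus L)<\eta$. Take a $\delta/4$-cover of $L$ by compact sets
with sum less than $\hm^h(L)+\eta$, and a $\delta/4$-cover of $S\setminus L$
with sum less than $\eta$. A member $U$ of the first cover lies in an element
of $\mathcal U$ whose diameter exceeds $|U|$ by as little as we please. A
member $U$ of the second lies in a ball $B_j$ whose diameter exceeds $2|U|$ by
as little as we please. Since $h$ is continuous, this gives a cover of the
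required form with sum at most $\hm^h(S)+(\lambda+2)\eta$.
\end{proof}

\section{Upper bound}\label{upper}

\begin{lemma}\label{upperlemma}
If $T$ is a countable union of thin sets, then $\hm^h(E\cap T)=0$ almost surely.
\end{lemma}

\begin{proof}
It may be assumed that $T$ is thin. Then $\sum_nC(A_n\cap T)<\infty$ almost
surely, and $C(E\cap T)\le\sum_{n\ge N}C(A_n\cap T)$ for every $N$.
\end{proof}

\section{Auxiliary lemmas}\label{auxiliary}

The following lemma is the only place where independence is used in the proof
of Theorem~\ref{thm:main}.

\begin{lemma}\label{randomlemma}
Let $S\subset X$ be analytic and let $N\in\nat$. Then almost surely there is an
open set $W$ such that $S\setminus W$ is thin and $C(W)\le K\,C(S\cap G_N)$.
\end{lemma}

\begin{proof}
For $T\subset X$ let $\varphi_n(T)=\E C(A_n\cap T)$. This is at most $h(1)$,
and it is monotone in $T$. The random sets
\[
A_n^m=\bigcup\{B_j;\,j\le m\text{ and }B_j\subset A_n\}
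\]
take finitely many values and increase to $A_n$ as $m\to\infty$. By
\eqref{increasing} and monotone convergence,
$\varphi_n(T)\le2K\sup_m\E C(A_n^m\cap T)$. Thus for every $n$ and $T$ there is
a number $m(n,T)$ such that
\begin{equation}\label{approximation}
\varphi_n(T)\le4K\E C\big(A_n^{m(n,T)}\cap T\big).
\end{equation}

Carry out the construction \eqref{selection} with $S_n=\emptyset$ for $n<N$ and
\[
S_n=S\cap A_n^{m(n,\,S\setminus W_{n-1})}\qquad\text{for }n\ge N.
\]
Let $\mathcal F_n$ be the $\sigma$-algebra generated by $A_1,\ldots,A_n$. By
induction, $S_n'$ and $W_n$ take finitely many values, each on an event in
$\mathcal F_n$. As $A_n$ is independent of $\mathcal F_{n-1}$, it follows from
\eqref{approximation} that for $n\ge N$
\[
\varphi_n(S\setminus W)\le\varphi_n(S\setminus W_{n-1})
\le4K\E\big(C(S_n')\mid\mathcal F_{n-1}\big).
\]
By Lemma~\ref{selectionlemma},
\[
\E\sum_n\E\big(C(S_n')\mid\mathcal F_{n-1}\big)=\E\sum_nC(S_n')\le Kh(1).
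\]
Hence almost every realisation of $W$ satisfies
$\sum_n\varphi_n(S\setminus W)<\infty$, which means that $S\setminus W$ is thin.
The bound for $C(W)$ holds by Lemma~\ref{selectionlemma}, since
$S_n\subset S\cap G_N$ for every $n$.
\end{proof}

Write the analytic set $F$ as $\pi(Z)$, where $Z$ is a Polish space and
$\pi\colon Z\to X$ is continuous. (If $F=X$ one may take $\pi$ to be the
identity.) Let $\mathcal V$ be a countable base for the topology of $Z$. Call
$Y\subset Z$ \emph{admissible} if $Y$ is a $G_\delta$-set and
$\pi(Z\setminus Y)$ can be covered by countably many thin sets.

\begin{lemma}\label{corelemma}
There is a deterministic admissible set $Y$ such that almost surely
\begin{equation}\label{core}
C\big(\pi(Y\cap V)\setminus U\big)\le
K\,C\big(G_N\cap\pi(Y\cap V)\setminus U\big)
\end{equation}
for all $V\in\mathcal V$, $U\in\mathcal U$ and $N\in\nat$.
\end{lemma}

\begin{proof}
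The space $Z$ is admissible, and so is a countable intersection of admissible
sets. For each of the countably many pairs $(V,U)$, choose a sequence of
admissible sets $Y'$ along which $C(\pi(Y'\cap V)\setminus U)$ tends to its
infimum. The intersection $Y$ of all the chosen sets is admissible and attains
all these infima.

Fix $V$, $U$ and $N$, and let $S=\pi(Y\cap V)\setminus U$. Suppose that $W$ is
any open set such that $S\setminus W$ is thin, and let
\[
Y'=Y\setminus\big(V\setminus\pi^{-1}(U\cup W)\big).
\]
The set that is removed is an $F_\sigma$-set, and
$\pi(Y\setminus Y')\subset S\setminus W$. Thus $Y'$ is admissible. Since
$\pi(Y'\cap V)\setminus U\subset W$, the minimality of $Y$ gives
$C(S)\le C(W)$. By Lemma~\ref{randomlemma} it follows that
$C(S)\le K\,C(S\cap G_N)$ almost surely. There are only countably many triples
$(V,U,N)$, so the proof is complete.
\end{proof}

\section{Lower bound}\label{lower}

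Let $Y$ be the set given by Lemma~\ref{corelemma}.

\begin{lemma}\label{bairelemma}
For every outcome such that \eqref{core} holds for all $V$, $U$ and $N$, and
for every open $O\subset X$,
\[
\hm^h\big(\pi(Y)\cap O\big)\le\hm^h\big(E\cap\pi(Y)\cap O\big).
\]
\end{lemma}

\begin{proof}
Let $(U_i)$ be a cover of $E\cap\pi(Y)\cap O$ by sets in $\mathcal U$ such that
$\sum_ih(|U_i|)<\infty$, and let $U_\infty=\bigcup_iU_i$. By
Lemma~\ref{coverlemma} it is enough to show that every such cover also covers
$\pi(Y)\cap O$ up to a null set. That is, it must be shown that $\pi(L)$ is
null, where
\[
L=Y\cap\pi^{-1}(O\setminus U_\infty).
\]
Let $L_0$ be the union of those sets $L\cap V$, $V\in\mathcal V$, whose image
under $\pi$ is null. Then $\pi(L_0)$ is null. Suppose, for a contradiction,
that $L_1=L\setminus L_0$ is non-empty.

The set $L_1$ is a $G_\delta$-subset of $Z$ and therefore a Baire space. Since
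$\pi(L_1)$ does not meet $E$, the relatively closed sets
$L_1\setminus\pi^{-1}(G_N)$, $N\in\nat$, cover $L_1$, and one of them has
non-empty relative interior. Thus there are $N\in\nat$ and $V\in\mathcal V$
such that
\[
V\subset\pi^{-1}(O),\qquad L_1\cap V\ne\emptyset,\qquad
\pi(L_1\cap V)\cap G_N=\emptyset .
\]
A point $z\in Y\cap V$ with $\pi(z)\in G_N$ is not in $L_1$, so either
$\pi(z)\in U_\infty$ or $z\in L_0$. In other words,
\[
G_N\cap\pi(Y\cap V)\subset U_\infty\cup\pi(L_0).
\]
Applying \eqref{core} with $U=U_1\cup\dots\cup U_m$ now gives
\[
C\big(\pi(L\cap V)\big)\le C\big(\pi(Y\cap V)\setminus U\big)
\le K\sum_{i>m}h(|U_i|)
\]
for every $m$. Hence $\pi(L\cap V)$ is null and $L\cap V\subset L_0$, which
contradicts $L_1\cap V\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be a countable union of thin sets that contains $\pi(Z\setminus Y)$.
Then $F\setminus T\subset\pi(Y)\subset F$. By Lemmas~\ref{bairelemma}
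and~\ref{upperlemma}, almost surely
\[
\hm^h\big((F\setminus T)\cap O\big)\le\hm^h\big(\pi(Y)\cap O\big)
\le\hm^h(E\cap F\cap O)\le\hm^h\big((F\setminus T)\cap O\big)
\]
for every open $O$. If $T'$ is any other countable union of thin sets, then
Lemma~\ref{upperlemma} shows that almost surely
$\hm^h(F\setminus T)=\hm^h(E\cap F)\le\hm^h(F\setminus T')$. Thus $T$ is a
minimiser.
\end{proof}

\section{Rectangles}\label{rectangles}

In this section $X$ is a product of compact doubling spaces and
$A_n=R(\omega_n,r_n)$, unless otherwise stated. These are independent random
open sets: an open set $V$ is a countable union of compact sets, so
$\{y;\,V\subset R(y,r_n)\}$ is a $G_\delta$-set.

\begin{lemma}\label{testlemma}
If $\sum_n\Phi_n^h(\nu,x)=\infty$ for $\nu$-a.e.\ $x$, then $\nu(T)=0$ for
every $h$-thin set $T$.
\end{lemma}

\begin{proof}
Let $g_n(x)=\inf_{\rho>0}h(\rho)/\nu(R(x,r_n\wedge\rho))$, which is an upper
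semicontinuous function on $\spt\nu$. Since the spaces are doubling, there is a
constant $M$ such that every rectangle $R(y,r_n)$ is covered by $M$ Borel
product sets $P$ whose $i$th factors have diameter less than $r_{n,i}$. If $U$
is closed, $\rho>|U|$ and $x\in U\cap P\cap\spt\nu$, then
$U\cap P\subset R(x,r_n\wedge\rho)$, and so $g_n(x)\nu(U\cap P)\le h(\rho)$.
Hence $\int_{U\cap P}g_n\intd\nu\le h(|U|)$. Summing over $P$ and over a cover
of $R(y,r_n)\cap T$ yields
\[
\int_{R(y,r_n)\cap T}g_n\intd\nu\le M\,C\big(R(y,r_n)\cap T\big).
\]
As $x\in R(y,r_n)$ if and only if $y\in R(x,r_n)$, integration with respect to
$\mu$ gives
\[
\int_T\Phi_n^h(\nu,x)\intd\nu(x)\le M\E C(A_n\cap T).
\]
The lemma follows by summing over $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
A closed rectangle with side radii $r$ can be covered by a constant times
$\prod_i\max\{1,r_i/\rho\}^{s_i}$ balls of radius $\rho$
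\cite[Section~3]{EJJS}. Its content is therefore at most a constant times
$\Phi_r^s(h)$, and the convergence case follows as in Lemma~\ref{upperlemma}.

In the divergence case it is enough to consider open rectangles. By regularity,
$\Phi_n^h(\mu,x)$ is comparable to $\Phi_{r_n}^s(h)$, uniformly in $n$ and $x$.
By Lemma~\ref{testlemma} and Theorem~\ref{thm:main} there is a set $T$ with
$\mu(T)=0$ such that almost surely
$\hm^h(E_{\seq r}\cap O)=\hm^h(O\setminus T)$ for every open $O$. Let
$\bar s=s_1+\dots+s_d$. If $h(\rho)/\rho^{\bar s}\to\infty$ as $\rho\to0$, then
every set of positive $\mu$-measure has infinite $\hm^h$-measure by the mass
distribution principle, so $\hm^h(O\setminus T)=\infty$ for non-empty $O$.
Otherwise $h(\rho)/\rho^{\bar s}$ is bounded along a sequence $\rho\to0$. A
compact subset of an open set $V$ can be covered by a constant times
$\mu(V)\rho^{-\bar s}$ balls of radius $\rho$ when $\rho$ is small. Hence
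$\hm^h(V)$ is at most a constant times $\mu(V)$, and $\hm^h(T)=0$. In both
cases $\hm^h(O\setminus T)=\hm^h(O)$.
\end{proof}

The next lemma provides the test measure in Theorem~\ref{thm:general}. It uses
two standard results. By Howroyd's version of Frostman's lemma \cite{How}, if
$u>0$, an analytic subset of $X$ with positive $\hm^u$-measure carries a
non-zero measure $\vartheta$ such that $\vartheta(B(x,\rho))\le\rho^u$ for all
$x$ and $\rho$. By the Jankov--von Neumann theorem \cite[Theorem~18.1]{Kec}, a
Borel subset of a product of two Polish spaces contains the graph of a
universally measurable function defined on its projection.

\begin{lemma}\label{duallemma}
If $0<u<f_\mu(\seq r)$, then there are a probability measure $\nu$ and a
constant $c$ such that $\nu(B(x,\rho))\le c\rho^u$ for all $x$ and $\rho$, and
$\nu(T)=0$ for every Borel set $T$ that is thin for the gauge $\rho^u$.
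\end{lemma}

\begin{proof}
The measures satisfying $\vartheta(B(x,\rho))\le\rho^u$ for all $x$ and $\rho$
form a weakly compact metrisable space $\mathcal M$. The set of
$(\omega,\vartheta)\in X^\nat\times\mathcal M$ such that
$\vartheta(X)=\vartheta(E_{\seq r}(\omega))>0$ is a Borel set, and its section
is non-empty for almost every $\omega$. Choose $\vartheta_\omega$ from the
section in a measurable way, and let $\nu$ be the normalisation of
$\E\vartheta_\omega$. If $T$ is thin, then almost surely
$\hm^u(E_{\seq r}\cap T)=0$ by Lemma~\ref{upperlemma}, and hence
$\vartheta_\omega(T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that $\nu\ll\hm^t$ and $\sum_n\Phi_n^t(\nu,x)=\infty$ for
$\nu$-a.e.\ $x$. By Lemma~\ref{testlemma}, the complement of a countable union
of thin sets has full $\nu$-measure, and thus positive $\hm^t$-measure. By
Theorem~\ref{thm:main}, $\hm^t(E_{\seq r})>0$ almost surely. This proves that
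$D_\mu(\seq r)\le f_\mu(\seq r)$.

Assume now that $\|r_n\|\to0$ and that \eqref{eccentricity} holds. Let
$0<t<u<f_\mu(\theta\seq r)$ and $\varepsilon=u-t$. Take
$A_n=R(\omega_n,\theta r_n)$, and let $\nu$ be given by Lemma~\ref{duallemma}
for the sequence $\theta\seq r$. The functions $\Phi_n^t$ still refer to
$\seq r$. Since $\nu\ll\hm^t$, it suffices to show that
$\sum_n\Phi_n^t(\nu,x)=\infty$ for $\nu$-a.e.\ $x$. If this fails, the series
is bounded on a Borel set $T_0\subset\spt\nu$ with $\nu(T_0)>0$. We obtain a
contradiction by finding a subset of positive measure that is thin for the
gauge $\rho^u$.

For $l\in\mathbf Z^d$ let $R_l(x)$ be the rectangle with centre $x$ and side
radii $2^{1-l_i}$. In each $X_i$ choose a maximal
$(1-\theta)2^{-l_i-1}$-separated set and assign every point to a nearest point
of that set, breaking ties by a fixed order. Taking products gives a finite
Borel partition $\mathcal P_l$ of $X$ into sets whose $i$th factors have
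diameter at most $(1-\theta)2^{-l_i}$. By doubling, the sets
$P^*=\bigcup_{x\in P}R_l(x)$, $P\in\mathcal P_l$, overlap at most $M$ times,
where $M$ does not depend on $l$.

The \emph{shape} of $r_n$ is the vector $\sigma\in\mathbf Z^d$ such that
$2^{-\sigma_i}\le r_{n,i}<2^{1-\sigma_i}$. Let $\Sigma_k$ be the set of those
shapes in the sequence $\seq r$ for which $\min\sigma\le k$. By
\eqref{eccentricity}, $\#\Sigma_k=O(2^{k\varepsilon/2})$ as $k\to\infty$. For
$k\ge\min\sigma$ write $\sigma\vee k=(\max\{\sigma_i,k\})_{i=1}^d$ and
\[
g_{\sigma,k}(x)=\frac{2^{-kt}}{\nu(R_{\sigma\vee k}(x))},\qquad x\in T_0 .
\]
This tends to infinity with $k$, because $\nu(B(x,\rho))\le c\rho^u$. Let
$T_{\sigma,k}$ be the set of $x\in T_0$ for which $k$ is the least index
minimising $g_{\sigma,k}(x)$. For each $\sigma$ these sets partition $T_0$. If
$r_n$ has shape $\sigma$, $\rho\le\|r_n\|$ and $2^{-j}\le\rho<2^{1-j}$, then
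$j\ge\min\sigma$ and $R(x,r_n\wedge\rho)\subset R_{\sigma\vee j}(x)$. Therefore
\begin{equation}\label{minimiser}
\Phi_n^t(\nu,x)\ge\mu\big(R(x,r_n)\big)\,g_{\sigma,k}(x)
\qquad\text{for }x\in T_{\sigma,k}.
\end{equation}

Call $P\in\mathcal P_{\sigma\vee k}$ \emph{light} for $(\sigma,k)$ if
$\nu(P\cap T_{\sigma,k})<2^{-k\varepsilon}\nu(P^*)$. The light sets cover a
part of $T_{\sigma,k}$ of measure at most $M2^{-k\varepsilon}$. Choose $k_0$
such that $M\sum_{k\ge k_0}\#\Sigma_k\,2^{-k\varepsilon}<\nu(T_0)$, and let $T$
be what remains of $T_0$ when these parts are removed for all $k\ge k_0$ and
$\sigma\in\Sigma_k$. Then $\nu(T)>0$.

For all but finitely many $n$, the shape $\sigma$ of $r_n$ satisfies
$\min\sigma\ge k_0$. In that case $A_n\cap T$ is covered by those sets
$P\in\mathcal P_{\sigma\vee k}$, $k\ge\min\sigma$, that are not light and meet
both $A_n$ and $T_{\sigma,k}$. Suppose that $P$ is not light and
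$x\in P\cap T_{\sigma,k}$. If $A_n$ meets $P$, then $\omega_n\in R(x,r_n)$,
since $\theta r_{n,i}+(1-\theta)2^{-\sigma_i}\le r_{n,i}$. Using $|P|\le2^{-k}$
and \eqref{minimiser},
\begin{align*}
|P|^u\,\Prob\{A_n\cap P\ne\emptyset\}
&\le2^{-k\varepsilon}2^{-kt}\mu\big(R(x,r_n)\big)\\
&\le2^{-k\varepsilon}\nu(P^*)\,\Phi_n^t(\nu,x)
\le\nu(P\cap T_{\sigma,k})\,\Phi_n^t(\nu,x).
\end{align*}
Averaging over $x\in P\cap T_{\sigma,k}$ and summing over $P$ and $k$ gives
\[
\E\hm^u_\infty(A_n\cap T)\le\int_{T_0}\Phi_n^t(\nu,x)\intd\nu(x).
\]
Thus $T$ is thin, which is the desired contradiction.

We have shown that $f_\mu(\theta\seq r)\le D_\mu(\seq r)\le f_\mu(\seq r)$ for
every $\theta<1$. The same applies to $c\seq r$, so
$f_\mu(c\seq r)=D_\mu(c\seq r)$ at every point of continuity of the monotone
function $c\mapsto f_\mu(c\seq r)$. Finally, let $r_{n,i}=n^{-\alpha_i}$. There
is an integer $q$ such that $r_{qn+j,i}\le r_{n,i}/2$ for all $n$, $i$ and
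$0\le j<q$. Splitting the indices into residue classes shows that $E_{\seq r}$
is contained in the union of $q$ sets, each distributed as $E_{\seq r/2}$.
Hence $f_\mu(\seq r)=f_\mu(\seq r/2)$, and so $f_\mu(\seq r)=D_\mu(\seq r)$.
\end{proof}

The last argument also shows that for polynomially decaying sides, closed and
open rectangles give the same dimension. For other sequences the factor
$\theta$ cannot be omitted.

\begin{example}\label{example}
Let $X=[-2,2]^2$ and $\Delta=\{(v,v);\,0\le v\le1\}$. For $k\ge1$ put
$\rho_k=4^{-k}$, $\eta_k=64^{-k}$ and $w_k=c\,64^{-k^2}$, where $c$ is such
that $\sum_kw_k=1$. Let $\mu$ give mass $w_k\eta_k$ to each of the points
\[
y_{k,j}=(j\eta_k+\rho_k-\eta_k,\ j\eta_k-\rho_k+\eta_k),
\qquad 1\le j\le64^k .
\]
Let $\seq r$ consist of consecutive blocks, the $k$th of which contains
$N_k=8^k64^{k^2}$ copies of $(\rho_k,\rho_k)$. Then $f_\mu(\seq r)\ge1/2$ but
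$D_\mu(\seq r)=0$.

Indeed, the square $B(y_{k,j},\rho_k)$ meets the diagonal in the segment
$|v-j\eta_k|<\eta_k$. A subset of this segment of length $a$ has
$\hm^{1/2}_\infty$-content at least $a^{1/2}\ge a(2\eta_k)^{-1/2}$. So for $n$
in the $k$th block,
\[
\E\hm^{1/2}_\infty(A_n\cap T)\ge w_k(\eta_k/2)^{1/2}\,\hm^1(T\cap\Delta).
\]
Since $N_kw_k\eta_k^{1/2}=c$, thin sets meet $\Delta$ in zero length, and
$f_\mu(\seq r)\ge1/2$ by Theorem~\ref{thm:main}.

On the other hand, suppose that $\nu$ is as in the definition of
$D_\mu(\seq r)$. It has no atoms, and it is carried by $\spt\mu$ since the
series has finitely many non-zero terms elsewhere. Thus it is carried by
$\Delta$. For $x\in\Delta$, the square $B(x,\rho_k)$ contains no atom of $\mu$
of level less than $k$ and at most two of level $k$, so its $\mu$-measure is at
most $3w_k\eta_k$. Dividing $\Delta$ into segments of diameter $\rho_k/2$ shows
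that $\int\nu(B(x,\rho_k))^{-1}\intd\nu(x)\le2/\rho_k$. Hence
\[
\sum_n\int\Phi_n^t(\nu,x)\intd\nu(x)\le\sum_k6N_kw_k\eta_k/\rho_k
=6c\sum_k2^{-k}<\infty,
\]
which is a contradiction.
\end{example}

\section{Rectangles distributed according to a Bernoulli measure}
\label{bernoulli}

As an application, we evaluate the dimension for a class of measures that in
general are neither regular nor products of measures on the factors. Fix an
integer $b\ge2$, and take logarithms to base $b$. Let
$\Lambda_1,\ldots,\Lambda_d$ be finite sets and let $X_i=\Lambda_i^\nat$, where
two sequences that first differ at position $k$ have distance $b^{-k}$.
Identify $X$ with $\Lambda^\nat$, where
$\Lambda=\Lambda_1\times\dots\times\Lambda_d$, and let $\mu=p^\nat$ for a
probability vector $p$ on $\Lambda$. Let $r_{n,i}=n^{-\alpha_i}$, where
$0=\alpha_0<\alpha_1\le\dots\le\alpha_d$, and put
$\ell_j=\alpha_j-\alpha_{j-1}$.

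Consider tuples $q=(q_1,\ldots,q_d)$ of probability vectors on $\Lambda$ that
vanish wherever $p$ does. Let $\bar q_j$ and $\bar p_j$ be the marginals of
$q_j$ and $p$ on $\Lambda_j\times\dots\times\Lambda_d$. With $H(\cdot)$
denoting entropy and $H(\cdot\,\|\,\cdot)$ relative entropy, define
\begin{align*}
\beta_i(q)&=\sum_{j\le i}\ell_jH(q_j),\\
\gamma_i(q)&=1-\sum_{j=1}^d\ell_jH(\bar q_j\|\bar p_j)
+\sum_{j\le i}\ell_j\big(H(q_j)-H(\bar q_j)\big).
\end{align*}

\begin{theorem}\label{thm:bernoulli}
With this notation,
\[
f_\mu(\seq r)=\max_q\min_{1\le i\le d}
\frac{\min\{\beta_i(q),\gamma_i(q)\}}{\alpha_i}.
\]
\end{theorem}

The case $d=1$ is covered by \cite{Seu}. The case where $d=2$, $p$ is uniform
on its support and $1/\alpha_1\le H(p)$ is the symbolic counterpart of the
result in \cite{Dav}.

\begin{proof}
Denote the right-hand side by $\tau$. Taking $q_j=p$ shows that $\tau\ge0$. For
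$m\in\nat$ let $k_j=\lfloor\alpha_jm\rfloor$ and $I_j(m)=(k_{j-1},k_j]$. The
rectangle $R(x,r_{b^m})$ consists of the points whose coordinates $j,\ldots,d$
agree with those of $x$ at the positions in $I_j(m)$, for every $j$. Put
\[
\kappa(q)=\sum_{j=1}^d\ell_j\big(H(\bar q_j)+H(\bar q_j\|\bar p_j)\big).
\]

\emph{Upper bound.} Let $t>\tau$. Almost surely $E_{\seq r}\subset\spt\mu$.
Given $m$, divide $\spt\mu$ into $m^{O(1)}$ classes according to the empirical
distributions $q_j$ of the digits in the blocks $I_j(m)$, with $q_j=p$ for an
empty block. Fix a class, and choose $i$ such that
$\min\{\beta_i(q),\gamma_i(q)\}\le\tau\alpha_i$. Recall that there are at most
$b^{kH(q_j)}$ words of length $k$ with empirical distribution $q_j$. Thus the
class is covered by $O(b^{m\beta_i(q)})$ cylinders of length $k_i$.

Subdivide each cylinder by also fixing the coordinates $j,\ldots,d$ on $I_j(m)$
for every $j>i$. The number of resulting sets that meet the class is
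\[
O\big(b^{m\beta_i(q)+m\sum_{j>i}\ell_jH(\bar q_j)}\big),
\]
and each of them meets $R(\omega_n,r_{b^m})$ with probability
$O(b^{-m\kappa(q)})$. So the expected number of them that meet
$A_n$ for some $b^m\le n<b^{m+1}$ is $O(b^{m\gamma_i(q)})$. All constants are
uniform in $q$. Using the better of these two covers for each class,
\[
\E\hm^t_\infty\Big(\spt\mu\cap\bigcup_{b^m\le n<b^{m+1}}A_n\Big)
\le m^{O(1)}b^{-m\alpha_1(t-\tau)}
\]
for large $m$. This is summable in $m$, so $\hm^t(E_{\seq r})=0$ almost surely.

\emph{Lower bound.} Let $0<t<\tau$ and let $q$ be a maximiser. Let $\beta$ on
$[0,\infty)$ and $\gamma$ on $[\alpha_1,\infty)$ be the continuous functions
with $\beta(0)=0$, $\beta(\alpha_i)=\beta_i(q)$ and
$\gamma(\alpha_i)=\gamma_i(q)$ that are linear between these points and have
slope $H(q_1)$ on $[\alpha_d,\infty)$. Since
$H(q_1)=\beta_1(q)/\alpha_1\ge\tau$, both $\beta(v)$ and $\gamma(v)$ are at
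least $\tau v$.

Choose integers $m_l$ with $\alpha_dm_l<\alpha_1m_{l+1}$ and
$m_l/m_{l+1}\to0$. Let $\nu$ be the measure under which the digits are
independent, with distribution $q_j$ at the positions in $I_j(m_l)$ for
$j\ge2$ and $l\in\nat$, and with distribution $q_1$ at all other positions. By
the strong law of large numbers for bounded independent variables,
$\nu$-a.e.\ $x$ satisfies
\[
-\log\nu\big(B(x,b^{-k})\big)=m_l\,\beta(k/m_l)+o(k)\ge\tau k-o(k)
\qquad\text{for }\alpha_1m_l\le k<\alpha_1m_{l+1}.
\]
In particular $\nu\ll\hm^t$.

Let $m=m_l$ and $b^m\le n<b^{m+1}$, and let $\rho=b^{-k}\le\|r_n\|$, so that
$k\ge\alpha_1m$. The law of large numbers also gives
$-\log\mu(R(x,r_n))=m\kappa(q)+o(m)$. The rectangle $R(x,r_n\wedge\rho)$ is
obtained from $B(x,\rho)$ by fixing the coordinates $j,\ldots,d$ at the
positions in $I_j(m)$ that exceed $k$, apart from a bounded number of
positions. Consequently
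\[
\log\frac{\nu(B(x,\rho))}{\nu(R(x,r_n\wedge\rho))}
=\sum_{j=1}^d\#\big(I_j(m)\cap(k,\infty)\cap\nat\big)\,H(\bar q_j)+o(m).
\]
Combining the three estimates,
\[
\log\frac{n\,\mu(R(x,r_n))}{\nu(R(x,r_n\wedge\rho))}=
\begin{cases}
m\,\gamma(k/m)+o(k)&\text{if }k<\alpha_1m_{l+1},\\
-\log\nu(B(x,\rho))+o(k)&\text{otherwise,}
\end{cases}
\]
where the errors are uniform in $n$ and $k$ as $l\to\infty$. In both cases this
is at least $\tau k-o(k)$, which exceeds $tk$ when $l$ is large. Hence
$\Phi_n^t(\nu,x)\ge1/n$ for $b^{m_l}\le n<b^{m_l+1}$ and all large $l$. Thus
$\sum_n\Phi_n^t(\nu,x)=\infty$ for $\nu$-a.e.\ $x$, and $f_\mu(\seq r)\ge t$ by
Theorem~\ref{thm:general}.
\end{proof}

\end{document}
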